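\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\QQ}{\widetilde{Q}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\EEQ}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

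\title[An elementary proof of Cid-Ruiz's multiplicity formula]{An elementary proof of the multiplicity formula for saturated special fiber rings of height two perfect ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13A30; Secondary 13D40, 13H15, 14E05.}

\keywords{saturated special fiber ring, Hilbert function, Rees algebra, symmetric algebra, $j$-multiplicity, degree of a rational map.}

\begin{abstract}
Let $I$ be a height two perfect ideal in $r+1$ variables that satisfies $G_{r+1}$ and has at least $r+1$ minimal generators, all of degree $d$. Cid-Ruiz proved that the multiplicity of its saturated special fiber ring is the $r$-th elementary symmetric polynomial in the column degrees of a Hilbert--Burch matrix. We give a short proof, over any field, by estimating the dimension of $[I^n]_{nd+a}$ for a fixed large $a$. It needs no local or sheaf cohomology, no intersection theory and no theorem on ideals of linear type. The same estimate gives the formulas for the $j$-multiplicity of $I$ and for the degree of the associated rational map.
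\end{abstract}

\maketitle

\section{Introduction}

Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD} attached to an ideal generated in one degree its \emph{saturated special fiber ring}. The multiplicity of this ring controls both the $j$-multiplicity of the ideal and the degree of the rational map given by its generators. Cid-Ruiz \cite{CR} computed it for perfect ideals of height two. The purpose of this note is to prove his formula, and its two applications, by an elementary count of dimensions.

\medskip

Fix a field $\kk$, and put $R=\kk[x_0,\ldots,x_r]$ and $\mm=(x_0,\ldots,x_r)$. For an ideal $I\subset R$ generated by forms of degree $d$, the ring in question is
$$
\QQ=\bigoplus_{n\ge0}\QQ_n,\qquad \QQ_n=[I^n:\mm^\infty]_{nd}.
$$
Its multiplicity $e(\QQ)$ is the normalized leading coefficient of its Hilbert polynomial. We write $\mu(-)$ for the minimal number of generators and $e_k$ for the $k$-th elementary symmetric polynomial. One says that $I$ satisfies $G_{r+1}$ if $\mu(I_\pp)\le\HT(\pp)$ for all primes $\pp\supseteq I$ of height at most $r$.

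\begin{headthm}[{Cid-Ruiz \cite{CR}}]\label{thmA}
Let $f_0,\ldots,f_s$, with $s\ge r$, be forms of degree $d$ that minimally generate an ideal $I\subset R$. Assume that
\begin{enumerate}[(i)]
\item $I$ is a height two perfect ideal, resolved by
$$
0\to\bigoplus_{j=1}^sR(-d-\mu_j)\xrightarrow{\ \varphi\ }R(-d)^{s+1}\to I\to0;
$$
\item $G_{r+1}$ holds for $I$.
\end{enumerate}
Then
$$
e(\QQ)=e_r(\mu_1,\ldots,\mu_s)=\sum_{1\le j_1<\cdots<j_r\le s}\mu_{j_1}\cdots\mu_{j_r}.
$$
\end{headthm}

The proof in \cite{CR} works in degree exactly $nd$. It applies local cohomology to the Koszul complex on the equations of $\Sym(I)$ and compares two spectral sequences. It also uses that $I$ is of linear type on the punctured spectrum, that $I$ has maximal analytic spread, a dimension bound for local cohomology from \cite{BCD}, and several binomial identities. The formula was later extended to all projective degrees in \cite{CR2}, and an analogue for height three Gorenstein ideals was found in \cite{CRM}.

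The shortest other route that we know is geometric. One proves that the graph of $(f_0:\cdots:f_s)$ is a complete intersection in $\PP^r\times\PP^s$ and applies B\'ezout's theorem; for $r=s$, see Bignalet-Cazalet \cite[\S1.2]{BC1}, \cite[Proposition 2.2]{BC2}. This computes an intersection number. To identify that number with $e(\QQ)$ one still needs a cohomological result, such as \cite[Theorem 2.4]{BCD} or asymptotic Riemann--Roch on the graph.

We keep the Koszul complex of \cite{CR}, but move from degree $nd$ to degree $nd+a$, with $a$ large and fixed. The move costs only $O(n^{r-1})$, because a saturated ideal and its quotient ring both have nondecreasing Hilbert functions. In the new degree, saturation has no effect, and the torsion of $\Sym(I)$ and the higher Koszul homology are too small to affect the leading term. So we never have to show that these modules vanish on the punctured spectrum, or that the graph is a complete intersection. What remains is an Euler characteristic, which is found by expanding one product. The only results used without proof are textbook facts on associated primes, dimension, Hilbert polynomials and Koszul complexes (see \cite{BH}). Passing to a strand of large degree is a familiar device in implicitization; see Bus\'e and Jouanolou \cite{BJ}.

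\medskip

The first application concerns the $j$-multiplicity of Achilles and Manaresi \cite{AM}, which can be written as
$$
j(I)=\lim_{n\to\infty}\frac{r!}{n^r}\dim_\kk\frac{I^n\cap(I^{n+1}:\mm^\infty)}{I^{n+1}}.
$$

\begin{headcor}[{\cite{CR}}]\label{corB}
For $I$ as in Theorem \ref{thmA}, one has $j(I)=d\cdot e_r(\mu_1,\ldots,\mu_s)$.
\end{headcor}

The second concerns the rational map $\FF=(f_0:\cdots:f_s):\PP^r\dashrightarrow\PP^s$ and the closure $Y$ of its image.

\begin{headcor}[{\cite{CR}}]\label{corC}
For $I$ as in Theorem \ref{thmA}, the map $\FF$ is generically finite onto $Y$, and
$$
\deg(\FF)\cdot\deg(Y)=e_r(\mu_1,\ldots,\mu_s).
$$
Hence $\FF$ is birational onto $Y$ exactly when $\deg(Y)=e_r(\mu_1,\ldots,\mu_s)$.
\end{headcor}

In \cite{CR} the corollaries are deduced from the identities $j(I)=d\cdot e(\QQ)$ and $e(\QQ)=\deg(\FF)\deg(Y)$ of \cite{BCD}. Here both come directly from the estimate that proves the theorem.

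\section{Hilbert function of the saturated special fiber ring}

\begin{notation}
From now on $I$ is as in Theorem \ref{thmA}. In particular $r\ge1$, and $\mu_j\ge1$ for all $j$. For integers $n\ge0$ and $a$, put
$$
J_n=I^n:\mm^\infty,\qquad h_a(n)=\dim_\kk[I^n]_{nd+a}.
$$
The symbol $O(\cdot)$ refers to $n\to\infty$ with $a$ fixed, and the implied constant may depend on $a$.

Let $S=\kk[y_0,\ldots,y_s]$ and $\AAA=R\otimes_\kk S$. Give $x_i$, $y_i$ and a new variable $t$ the bidegrees $(1,0)$, $(0,1)$ and $(-d,1)$. With $(g_1,\ldots,g_s)=(y_0,\ldots,y_s)\cdot\varphi$, there is a bigraded surjection
$$
\Sym(I)=\AAA/(g_1,\ldots,g_s)\longrightarrow\Rees(I)=\bigoplus_{n\ge0}I^nt^n,\qquad y_i\mapsto f_it,
$$
whose kernel we call $\EEQ$. Note that $g_j$ has bidegree $(\mu_j,1)$ and that $\dim_\kk\Rees(I)_{(a,n)}=h_a(n)$. For a bigraded $\AAA$-module $M$, put $[M]_a=\bigoplus_nM_{(a,n)}$.
\end{notation}

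\begin{remark}\label{rem:strand}
Let $M$ be a finitely generated bigraded $\AAA$-module. Each $[M]_a$ is a finitely generated graded $S$-module, since this is true for shifts of $\AAA$. If $\mm M=0$, then $M$ itself is finitely generated over $S$, and so $[M]_a=0$ for $a\gg0$.
\end{remark}

The first lemma lets us replace $\dim_\kk\QQ_n$ by $h_a(n)$. Part (i) is a known consequence of the linear bound on the regularity of powers \cite{CHT,Kod}. We derive it from the finiteness of a socle module (compare \cite[Proposition 1.1]{CHL}). A comparison of graded pieces similar to the one in part (ii) occurs in the proof of \cite[Theorem 3.1]{JMV}.

\begin{lemma}\label{lem:shift}
\leavevmode
\begin{enumerate}[(i)]
\item There is an $a_0\ge 0$ such that $[J_n]_{nd+a}=[I^n]_{nd+a}$ for all $a\ge a_0$ and all $n\ge0$.
\item For every integer $a$, one has $\dim_\kk[J_n]_{nd+a}=\dim_\kk\QQ_n+O(n^{r-1})$.
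\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\Rees(I)$-module $N=\bigoplus_n(I^n:\mm)t^n$ is finitely generated, because multiplication by $x_0$ embeds it in $\Rees(I)$. Since $\mm$ kills $N/\Rees(I)$, Remark \ref{rem:strand} gives an $a_0\ge0$ with $[N/\Rees(I)]_a=0$ for $a\ge a_0$. In other words, for every $n$ the socle of $R/I^n$ lies in degrees less than $nd+a_0$. If the finite length module $J_n/I^n$ is nonzero, its component of highest degree is contained in this socle. This proves (i).

(ii) Saturation commutes with field extensions, so we may take $\kk$ infinite. As $\mm$ is not associated to $R/J_n$, some linear form is a nonzerodivisor on $R/J_n$. Also, $x_0$ is a nonzerodivisor on $J_n$. Hence the Hilbert functions of $J_n$ and $R/J_n$ are both nondecreasing. Their sum is the Hilbert function of $R$, and therefore
\[
\bigl|\dim_\kk[J_n]_{nd+a}-\dim_\kk[J_n]_{nd}\bigr|\le\bigl|\dim_\kk R_{nd+a}-\dim_\kk R_{nd}\bigr|=O(n^{r-1}).\qedhere
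\]
\end{proof}

The second lemma is the only place where $G_{r+1}$ is used. The dimension count in its proof is the easy half of the Huneke--Rossi formula \cite{HR}.

\begin{lemma}\label{lem:torsion}
Let $M$ be a finitely generated bigraded $\Sym(I)$-module that is torsion over $R$. Then $\dim_\kk M_{(a,n)}=O(n^{r-1})$ for each $a\gg0$.
\end{lemma}

\begin{proof}
The module $M$ has a finite filtration whose factors are shifts of domains $D=\Sym(I)/P$, with $P$ a bigraded prime. It suffices to treat one such $D$. Since $D$ is $R$-torsion, the homogeneous prime $\pp=P\cap R$ is nonzero. If $\pp=\mm$, then $[D]_a=0$ for $a>0$.

Otherwise $1\le\HT(\pp)\le r$. Then $\mu(I_\pp)\le\HT(\pp)$, by $G_{r+1}$ if $\pp\supseteq I$, and because $I_\pp=R_\pp$ if not. Let $k(\pp)=\Frac(R/\pp)$. The ring $D\otimes_Rk(\pp)$ is a nonzero localization of $D$. It is also a quotient of $\Sym(I\otimes_Rk(\pp))$, a polynomial ring in $\mu(I_\pp)$ variables over $k(\pp)$. Counting transcendence degrees over $\kk$ gives
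$$
\dim D\le\dim(R/\pp)+\mu(I_\pp)\le r+1.
$$
Since $\mm D\neq0$, the standard graded algebra $[D]_0\cong D/\mm D$ has dimension at most $r$. Each $[D]_a$ is a finitely generated graded module over this algebra, so its Hilbert function is $O(n^{r-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\LL_\bullet$ be the bigraded Koszul complex of $g_1,\ldots,g_s$ over $\AAA$, and put
$$
\chi(a,n)=\sum_{i=0}^s(-1)^i\dim_\kk(\LL_i)_{(a,n)}=\sum_{i=0}^s(-1)^i\dim_\kk\HH_i(\LL_\bullet)_{(a,n)}.
$$
The $\HH_i(\LL_\bullet)$ and $\EEQ$ are finitely generated bigraded modules over $\HH_0(\LL_\bullet)=\Sym(I)$.

Tensor with $F=\Frac(R)$. Since $\varphi$ is injective, the $g_j$ become linearly independent linear forms in $F[y_0,\ldots,y_s]$, so $\HH_i(\LL_\bullet)\otimes_RF=0$ for $i\ge1$. Since $I\otimes_RF=F$, both $\Sym(I)$ and $\Rees(I)$ become $F[t]$, so $\EEQ\otimes_RF=0$. Lemma \ref{lem:torsion} therefore applies to $\EEQ$ and to $\HH_i(\LL_\bullet)$ for $i\ge1$, and shows that $h_a(n)=\chi(a,n)+O(n^{r-1})$ for each $a\gg0$. With the value of $\chi$ from Lemma \ref{lem:chi} below, this reads
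\begin{equation}\label{eq:h}
h_a(n)=e_r(\mu_1,\ldots,\mu_s)\frac{n^r}{r!}+O(n^{r-1})\qquad\text{for each }a\gg0.
\end{equation}
Fix one such $a\ge a_0$. The two parts of Lemma \ref{lem:shift} give
\begin{equation}\label{eq:Q}
\dim_\kk\QQ_n=h_a(n)+O(n^{r-1})=e_r(\mu_1,\ldots,\mu_s)\frac{n^r}{r!}+O(n^{r-1}).
\end{equation}

Let $y_i$ act on $\QQ$ as $f_i$. By Lemma \ref{lem:shift}(i), multiplication by $x_0^a$ embeds $\QQ$ in the finitely generated graded $S$-module $[\Rees(I)]_a$, so $\QQ$ has a Hilbert polynomial. As $s\ge r$, the number $e_r(\mu_1,\ldots,\mu_s)$ is positive. Thus \eqref{eq:Q} says that this polynomial has degree $r$ and that $e(\QQ)=e_r(\mu_1,\ldots,\mu_s)$.
\end{proof}

It remains to evaluate $\chi$, which depends only on the bidegrees of the $g_j$.

\begin{lemma}\label{lem:chi}
For each $a\gg0$, one has $\chi(a,n)=e_r(\mu_1,\ldots,\mu_s)\binom nr+O(n^{r-1})$.
\end{lemma}

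\begin{proof}
Put $q_j=1+u+\cdots+u^{\mu_j-1}$, so that $1-u^{\mu_j}T=(1-T)+T(1-u)q_j$. Multiplying out, we get
\begin{align*}
\sum_{a,n}\chi(a,n)u^aT^n&=\frac{\prod_{j=1}^s(1-u^{\mu_j}T)}{(1-u)^{r+1}(1-T)^{s+1}}\\
&=\sum_{k=0}^s(1-u)^{k-r-1}e_k(q_1,\ldots,q_s)\frac{T^k}{(1-T)^{k+1}}.
\end{align*}
Hence $\chi(a,n)=\sum_kc_k(a)\binom nk$, where $c_k(a)$ is the coefficient of $u^a$ in the series $(1-u)^{k-r-1}e_k(q_1,\ldots,q_s)$. Let $a\gg0$. For $k>r$ this series is a polynomial, so $c_k(a)=0$. For $k=r$ it is $e_r(q_1,\ldots,q_s)/(1-u)$, so $c_r(a)$ is the value of $e_r(q_1,\ldots,q_s)$ at $u=1$, namely $e_r(\mu_1,\ldots,\mu_s)$. The terms with $k<r$ are $O(n^{r-1})$.
\end{proof}

This completes the proof of Theorem \ref{thmA}. The $j$-multiplicity is obtained by summing \eqref{eq:h} over $d$ consecutive values of $a$.

\begin{proof}[Proof of Corollary \ref{corB}]
Put $W_n=(I^n\cap J_{n+1})/I^{n+1}$, and fix $a\ge a_0$ such that \eqref{eq:h} holds for $a$ and all larger integers. By Lemma \ref{lem:shift}(i), $[W_n]_{nd+b}=0$ unless $0\le b<a+d$. The quotient of $I^n/I^{n+1}$ by $W_n$ embeds in $J_n/J_{n+1}$. For fixed $b$, Lemma \ref{lem:shift}(ii) and \eqref{eq:Q} give
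$$
\dim_\kk[J_n/J_{n+1}]_{nd+b}=\dim_\kk\QQ_n-\dim_\kk\QQ_{n+1}+O(n^{r-1})=O(n^{r-1}).
$$
Therefore
$$
\dim_\kk W_n=\sum_{b=0}^{a+d-1}\bigl(h_b(n)-h_{b-d}(n+1)\bigr)+O(n^{r-1}).
$$
By Remark \ref{rem:strand}, each $h_b$ is eventually a polynomial, and its degree is at most $r$ because $h_b(n)\le\dim_\kk R_{nd+b}$. So replacing $n+1$ by $n$ changes the sum by $O(n^{r-1})$. Since $h_b=0$ for $b<0$, the sum then telescopes to $h_a(n)+\cdots+h_{a+d-1}(n)$. Now apply \eqref{eq:h}.
\end{proof}

\section{Degree of the associated rational map}

The domain $Q=[\Rees(I)]_0=\kk[f_0t,\ldots,f_st]$ is the homogeneous coordinate ring of $Y$, so $e(Q)=\deg(Y)$. Write
$$
K(Y)=\kk(f_1/f_0,\ldots,f_s/f_0)\subseteq K(\PP^r)=\kk(x_1/x_0,\ldots,x_r/x_0)
$$
for the function fields. By definition, $\deg(\FF)$ is the degree of this extension. We use the standard fact that a nonzero finitely generated torsion-free graded $Q$-module $M$ has dimension $\dim Q$ and multiplicity $\rank_Q(M)\,e(Q)$; see \cite[Chapter 4]{BH}. The passage between function fields and fraction fields below is as in \cite[\S2]{BCD}.

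\begin{proof}[Proof of Corollary \ref{corC}]
For $a\ge0$, the module $[\Rees(I)]_a=R_a\cdot Q$ is torsion-free over $Q$ and has Hilbert function $h_a$. So \eqref{eq:h} shows that $\dim Q=r+1$ and that
$$
\rank_Q(R_a\cdot Q)\cdot\deg(Y)=e_r(\mu_1,\ldots,\mu_s)\qquad\text{for }a\gg0.
$$
In particular $\dim Y=r$, and $K(\PP^r)$ is finite over $K(Y)$.

To find the rank, put $z=f_0t$. This element is transcendental over $K(\PP^r)$, and $\Frac(Q)=K(Y)(z)$. The rank of $R_a\cdot Q$ is the dimension of the $K(Y)(z)$-span of $x_0^{-a}R_a$ in $K(\PP^r)(z)$. These spans increase with $a$. Their union is the algebra generated over $K(Y)(z)$ by the algebraic elements $x_i/x_0$, which is the whole field $K(\PP^r)(z)$. Hence, for $a\gg0$,
\[
\rank_Q(R_a\cdot Q)=[K(\PP^r)(z):K(Y)(z)]=[K(\PP^r):K(Y)]=\deg(\FF).
\]
The last assertion follows because $\FF$ is birational onto $Y$ exactly when $\deg(\FF)=1$.
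\end{proof}

\end{document}
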